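\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{pro}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\curv}{curv}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Shortest Paths in an Annulus Graph and their Curvature:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{ACLG} that
bounds the curvature of shortest paths in an annulus graph built on a dense
sample from a subset of a Euclidean space. The proof has explicit constants and
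gives a somewhat stronger bound. It also repairs the statement, which fails
without two conditions that the original proof uses tacitly.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A standard way to estimate distances on a set $\cS\subset\bbR^D$ from a sample
is to link nearby sample points and compute shortest paths in the resulting
graph. The lengths of these paths were analyzed by \citet{BSLT}, in connection
with the \textsf{Isomap} algorithm, and sharper estimates have been obtained
since; see \citet{Taupin} and the references there. This note is about how much
the paths bend.

\subsection{The curvature of shortest paths}

Suppose that the shortest paths on $\cS$ have curvature at most $\kappa$ and that
the sample is $\eps$-dense in $\cS$. Link two sample points when their distance
lies in $[\alpha r,r]$, where $0<\alpha\le1/4$. The main result of
\citet[Th~2]{ACLG} asserts that, for a universal constant $C$,
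\begin{equation}\label{hyp}
\max\Big\{\kappa r,\ \frac{\eps}{\alpha\kappa r^2}\Big\}\le\frac1C
\end{equation}
forces the shortest paths in this graph to have discrete curvature at most
\begin{equation}\label{target}
\kappa'=\kappa\Big(1+\frac{C\eps}{\alpha\kappa^2r^3}\Big).
\end{equation}
A curvature constraint at level $\kappa'$ then leaves graph distances unchanged.

Read literally, this assertion is false, and two conditions have to be added.
First, points of $\cS$ within distance $r$ of each other should not be far apart
along $\cS$. The original proof relies on this in its Lemma~17, where an arc with
a short chord is taken to have length less than $\pi/\kappa$. Second, the ends of
the path should be at least $\alpha r$ apart. The original proof takes vertices
two steps apart to be at distance more than $r$, which overlooks the possibility
that they are closer than $\alpha r$. Examples~\ref{ex:strands} and~\ref{ex:close}
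show that neither condition can be omitted. With these corrections we prove the
theorem over the whole range \eqref{hyp}, with $C=52$. In fact we obtain the bound
$(\kappa^2+104\,\eps/(\alpha r^3))^{1/2}$, which is at most $\kappa'$.

\subsection{The two proofs}

The only earlier proof we know of is the original one. It confines a curve of
bounded curvature to an intersection of balls, by means of metric projections and
a chord-length bound. It then expresses one side of a triangle as a function of
the other two and the circumradius, estimates the first two derivatives of that
function, and treats three cases: edges of nearly maximal length, an obtuse
corner, and an acute corner.

We keep its basic idea, which is to test a vertex against a sample point close to
a shortest path on $\cS$. What is new is the comparison. We stop the test point
at the bisector of the two neighboring vertices, and find that it is almost as
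far from \emph{each} of them as the vertex is. Since the law of cosines at a
fixed turning angle is monotone and Lipschitz in the two sides, this gives a
single inequality (Lemma~\ref{lem:key}). It covers all three cases with no
derivative estimates, and it also rules out the overlooked configuration.

Section~\ref{sec:prelim} contains the one fact about curves that we need.
Section~\ref{sec:graph} contains the examples, the theorem and its proof.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation and bound the turning of a short curve. Throughout,
$\kappa>0$.

\paragraph{Vectors}
We write $\angle(p,q)\in[0,\pi]$ for the angle between two nonzero vectors. It is
the intrinsic distance between their directions on the unit sphere, so it obeys
the triangle inequality. For $\varphi\in[0,\pi/2]$ and $a,b\ge0$, put
\[
F_\varphi(a,b)=|a+be^{i\varphi}|=\sqrt{a^2+b^2+2ab\cos\varphi}.
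\]
This function is nondecreasing and $1$-Lipschitz in each of $a$ and $b$, and
$F_\varphi(a,b)\ge b+a\cos\varphi$.

\paragraph{Polygonal lines}
For distinct points $u,x,v$, let $a=\|x-u\|$, $b=\|x-v\|$, $c=\|u-v\|$, and let
$\psi=\angle(x-u,v-x)$ be the turning angle at $x$. Then
\begin{equation}\label{cosines}
c^2=a^2+b^2+2ab\cos\psi.
\end{equation}
As in \citep{ACLG}, $\curv(u,x,v)$ is the inverse circumradius $2\sin(\psi)/c$ if
$\psi\le\pi/2$, and is infinite otherwise. A polygonal line has curvature at most
$\kappa$ if $\curv\le\kappa$ for all triples of consecutive vertices.

\paragraph{Curves}
Curves are parameterized by arc length. A curve $\gamma$ has curvature at most
$\kappa$ if it is differentiable and $\dot\gamma$ is $\kappa$-Lipschitz. In that
case $\dot\gamma$ moves on the unit sphere at speed at most $\kappa$, so that
\begin{equation}\label{tangent}
\angle(\dot\gamma(s),\dot\gamma(t))\le\kappa|s-t|.
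\end{equation}

\begin{lem}\label{lem:curve}
Let $\gamma:[0,\ell]\to\bbR^D$ be a curve from $u$ to $v$ with curvature at most
$\kappa$. Suppose that $\ell\le\pi/\kappa$ and $c:=\|u-v\|\le1/\kappa$, and let
$\varphi=\arcsin(\kappa c/2)$. Then $\kappa\ell\le2\varphi\le\pi/3$, and
\[
F_\varphi(\|y-u\|,\|y-v\|)\le c\quad\text{for every point $y$ of $\gamma$.}
\]
\end{lem}

This is a form of \citep[Lem~17]{ACLG}, and both estimates in its proof are
known. The first is a case of Schur's comparison theorem
\citep[Sec~5]{Sullivan} and is the Minimum Length Lemma of \citet{BSLT}. The
second, on the angle between a chord and a tangent, can be found in
\citep[Sec~2]{Taupin}. We prove both.

\begin{proof}
By \eqref{tangent},
\[
c\ge\langle v-u,\dot\gamma(\ell/2)\rangle
\ge\int_{-\ell/2}^{\ell/2}\cos(\kappa t)\,{\rm d}t
=\frac2\kappa\sin(\kappa\ell/2).
\]
As $\kappa\ell/2\le\pi/2$, this gives $\kappa\ell/2\le\varphi\le\pi/6$.

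The second claim is trivial at the endpoints, so let $y=\gamma(s)$ with
$0<s<\ell$, and put $h=\ell-s$. Since $\kappa h\le\pi/2$, \eqref{tangent} shows
that the component of $v-y=\int_0^h\dot\gamma(s+t)\,{\rm d}t$ along
$\dot\gamma(s)$ is at least $\int_0^h\cos(\kappa t)\,{\rm d}t>0$, and that its
orthogonal component has norm at most $\int_0^h\sin(\kappa t)\,{\rm d}t$. The
ratio of the second integral to the first is $\tan(\kappa h/2)$, so
$\angle(\dot\gamma(s),v-y)\le\kappa h/2$. Reversing the curve,
$\angle(y-u,\dot\gamma(s))\le\kappa s/2$. Therefore
$\angle(y-u,v-y)\le\kappa\ell/2\le\varphi$, and \eqref{cosines} gives the claim.
\end{proof}

\section{Shortest paths in the graph and their curvature}\label{sec:graph}

In Section~\ref{sec:setting} we define the graph and explain the assumptions. In
Section~\ref{sec:comparison} we prove the key inequality, and in
Section~\ref{sec:bound} we deduce the theorem.

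\subsection{The intrinsic metric and the annulus graph}\label{sec:setting}

Let $\cS\subset\bbR^D$ be compact, and let $\delta_\cS(x,x')$ be the infimum of the
lengths of the curves in $\cS$ from $x$ to $x'$. When finite, this infimum is
attained, by the Arzel\`a--Ascoli theorem \citep[Sec~2.5]{BBI}. The regularity
assumption is that of \citep{ACLG}.

\begin{pro}\label{pro:curv}
Every shortest path on $\cS$ has curvature at most $\kappa$.
\end{pro}

Let $\cX\subset\cS$ be finite, and let
$\eps=\sup_{y\in\cS}\min_{x\in\cX}\|y-x\|$. For $r>0$ and $0<\alpha\le1/4$, the
\emph{$(r,\alpha)$-annulus graph} on $\cX$ has an edge of length $\|x-x'\|$ between
$x$ and $x'$ whenever $\alpha r\le\|x-x'\|\le r$. We denote its shortest-path
distance by $\Delta$. Subpaths of shortest paths are shortest paths. Also, because
an edge is itself a shortest path,
\begin{equation}\label{gap}
\alpha r\le\|u-v\|<\Delta(u,v)\quad\Longrightarrow\quad\|u-v\|>r,
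\qquad u,v\in\cX.
\end{equation}

In each of the next two examples Property~\ref{pro:curv} holds, $\kappa r$ and
$\eps$ can be made as small as we like, and yet the bound \eqref{target} fails.

\begin{ex}[Two nearby strands]\label{ex:strands}
Let $\cS\subset\bbR^2$ be a smooth simple arc with curvature at most $\kappa$ which,
within distance $3r$ of the origin, coincides with $\bbR\times\{0,r\}$. (Join the
two strands far away by a wide loop.) Let $\cX$ contain $(0,0)$, $(0,r)$ and
$(r,r)$. A shortest path in the graph from $(0,0)$ to $(r,r)$ has length at most
$2r$, so it stays in that region. There, the only edges between the strands are
vertical. The path uses both vertical and horizontal edges, so it has a right
angle, at which its curvature is at least $\sqrt2/r$. However,
$\kappa'\to\kappa\le1/r$ as $\eps\to0$.
\end{ex}

\begin{ex}[Two nearby endpoints]\label{ex:close}
Let $\cS=[0,1]$ and $r\le1$, and let $\cX$ contain $0$, $\alpha r/2$ and $r/2$. The
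points $0$ and $\alpha r/2$ are connected in the graph, through $r/2$. Since edges
have length at least $\alpha r$, any path between them reverses direction
somewhere, and so has infinite curvature.
\end{ex}

In view of Example~\ref{ex:close}, we consider paths whose ends are at least
$\alpha r$ apart. In view of Example~\ref{ex:strands}, we use the following
condition.

\begin{pro}\label{pro:local}
If $x,x'\in\cS$ and $\|x-x'\|\le r$, then $\delta_\cS(x,x')\le\pi/\kappa$.
\end{pro}

\begin{rem}
This is the branch separation condition of \citet{BSLT}. It is also what the
hypothesis $r\le\tau$ provides in \citep[Prop~2]{ACLG}. By compactness, it holds
for all small $r$ when the intrinsic and ambient topologies of $\cS$ agree.
\end{rem}

\subsection{A comparison inequality}\label{sec:comparison}

From now on we assume that
\begin{equation}\label{standing}
\cS\text{ has Property~\ref{pro:curv}},\qquad
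\kappa r\le1/2,\qquad \eps\le\alpha r/16.
\end{equation}

\begin{lem}\label{lem:key}
Let $u,v\in\cX$ satisfy $\delta_\cS(u,v)\le\pi/\kappa$ and $r<c\le2r$, where
$c=\|u-v\|$. Let $\varphi=\arcsin(\kappa c/2)\le\pi/6$. If
$\alpha r\le a\le b\le r$ and $a+b\le\Delta(u,v)$, then
\[
F_\varphi(a,b)\le c+6\eps.
\]
\end{lem}

\begin{proof}
By the intermediate value theorem, a shortest path on $\cS$ from $u$ to $v$
contains a point $y$ whose distances $a'=\|y-u\|$ and $b'=\|y-v\|$ satisfy
\[
a'=\min(a+\eps,\ b').
\]
Either $a'=a+\eps$, or $a'=b'\ge c/2>r/2$. In both events,
$\alpha r+\eps\le a'\le b'$.

We claim that $b'\ge b-3\eps$. Otherwise, a sample point within $\eps$ of $y$ has
its distances to $u$ and $v$ in $[a'-\eps,b'+\eps]\subset[\alpha r,r]$. It is then
adjacent to both, which gives the contradiction
\[
\Delta(u,v)\le a'+b'+2\eps<(a+\eps)+(b-3\eps)+2\eps=a+b.
\]
Hence $b'\ge b-3\eps$, and since $b\ge a$, also $a'\ge a-3\eps$. By the properties
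of $F_\varphi$ and Lemma~\ref{lem:curve},
\[
F_\varphi(a,b)\le F_\varphi(a'+3\eps,b'+3\eps)\le F_\varphi(a',b')+6\eps
\le c+6\eps.\qedhere
\]
\end{proof}

\subsection{The curvature bound}\label{sec:bound}

We begin with paths of two edges, the case treated in the original proof.
Property~\ref{pro:local} is not needed here.

\begin{prp}\label{prp:vertex}
Let $(u,x,v)$ be a shortest path in the graph with $\|u-v\|\ge\alpha r$ and
$\delta_\cS(u,v)\le\pi/\kappa$. Then
$\curv(u,x,v)^2\le\kappa^2+104\,\eps/(\alpha r^3)$.
\end{prp}

\begin{proof}
Let $a,b,c,\psi$ be as in \eqref{cosines}, with $a\le b$ by symmetry. We may assume
that $\psi>0$. Then $c<a+b=\Delta(u,v)\le2r$, so $c>r$ by \eqref{gap}.
Lemma~\ref{lem:key}, \eqref{cosines} and $36\eps\le c$ give
\[
2ab(\cos\varphi-\cos\psi)=F_\varphi(a,b)^2-c^2\le12\eps c+36\eps^2\le13\eps c.
\]
Since $2b\ge c$ and $a\ge\alpha r$, it follows that
\[
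\cos\varphi-\cos\psi\le\frac{13\eps}{\alpha r}\le\frac{13}{16}
<\frac{\sqrt3}2\le\cos\varphi.
\]
In particular $\psi<\pi/2$. Multiplying the first inequality by
$\cos\varphi+\cos\psi\in(0,2]$ yields
$\sin^2\psi\le\sin^2\varphi+26\eps/(\alpha r)$. As $\sin\varphi=\kappa c/2$ and
$c>r$,
\[
\curv(u,x,v)^2=\frac{4\sin^2\psi}{c^2}\le\kappa^2+\frac{104\,\eps}{\alpha r^3}.
\qedhere
\]
\end{proof}

For longer paths it remains to check the two hypotheses of
Proposition~\ref{prp:vertex} at every vertex.

\begin{thm}\label{thm:main}
Let $\cS\subset\bbR^D$ be compact with Properties~\ref{pro:curv}
and~\ref{pro:local}. Let $\cX\subset\cS$ be finite, let $0<\alpha\le1/4$, and suppose
that $\kappa r\le1/2$ and $\eps\le\alpha r/16$. Then every shortest path in the
$(r,\alpha)$-annulus graph whose ends are at least $\alpha r$ apart has curvature at
most
\[
\sqrt{\kappa^2+\frac{104\,\eps}{\alpha r^3}}
\ \le\ \kappa\Big(1+\frac{52\,\eps}{\alpha\kappa^2r^3}\Big).
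\]
\end{thm}

Condition \eqref{hyp} with $C=52$ implies $\kappa r\le1/52$ and
$\eps/(\alpha r)\le1/52^2$. So the theorem contains the bound \eqref{target}, with
$C=52$, throughout the range \eqref{hyp}.

\begin{proof}
By Properties~\ref{pro:curv} and~\ref{pro:local} and Lemma~\ref{lem:curve}, two
points of $\cS$ within distance $r$ have intrinsic distance at most
$\pi/(3\kappa)$. Hence
\begin{equation}\label{twostep}
\delta_\cS(u,v)\le\pi/\kappa\quad
\text{whenever $u,v\in\cS$ are both within $r$ of some point of $\cS$.}
\end{equation}
Let $(x_0,\dots,x_m)$ be a shortest path with $\|x_0-x_m\|\ge\alpha r$. By
\eqref{twostep} and Proposition~\ref{prp:vertex}, it is enough to show that
$\|x_i-x_j\|\ge\alpha r$ for all $i<j$.

Suppose not, and choose $i<j$ with $\|x_i-x_j\|<\alpha r$ and $j-i$ maximal. Then
$j-i\ge2$ and $(i,j)\ne(0,m)$. Reversing the path if necessary, we may assume that
$i\ge1$. Put
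\[
u=x_{i-1},\qquad v=x_j,\qquad a=2\alpha r,\qquad b=\|u-x_i\|,\qquad c=\|u-v\|.
\]
Maximality, the triangle inequality, and the fact that at least two edges lie
between $x_i$ and $x_j$ give
\[
\alpha r\le c<b+\alpha r<a+b\le\Delta(u,v).
\]
Thus $r<c\le2r$ by \eqref{gap}, and $b>r-\alpha r\ge a$. Both $u$ and $v$ are
within $r$ of $x_i$, so by \eqref{twostep} Lemma~\ref{lem:key} applies, and
\[
b+\sqrt3\,\alpha r\le b+a\cos\varphi\le F_\varphi(a,b)\le c+6\eps
<b+\alpha r+6\eps.
\]
This is impossible, because $6\eps\le\frac38\alpha r<(\sqrt3-1)\alpha r$.
\end{proof}

\end{document}
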